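\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[A short proof for $k$-tuple jumping champions]{A short proof of the Feng--Wu theorems on $k$-tuple jumping champions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-tuple jumping champion for $x$ is a most frequent pattern of differences among $k+1$ consecutive primes up to $x$. Feng and Wu deduced from a uniform Hardy--Littlewood conjecture that each fixed prime eventually divides all the elements of every champion. From a stronger form of the conjecture they deduced that the greatest common divisor of these elements is eventually square-free. We give short proofs of both theorems, for every $k\ge1$ and under the same hypotheses. The singular series is replaced by a finite product with factors in $[0,1]$, and the first theorem follows because this product must tend to $1$ for a champion.
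\end{abstract}
\maketitle

\section{Introduction}

Nelson \cite{Nelson} asked which difference between consecutive primes is the most probable. In 1980 Erd\H{o}s and Straus \cite{ES} showed that, if the prime pair conjecture of Hardy and Littlewood \cite{HL} is true, no single difference keeps the lead for ever. Following Conway, a most frequent gap between consecutive primes up to $x$ is called a jumping champion for $x$. In 1999 Odlyzko, Rubinstein and Wolf \cite{ORW} proposed a description of these numbers, together with a weaker statement.

\begin{conjecture}\label{strong}
Apart from $1$ and $4$, the jumping champions are exactly the primorials $2,6,30,210,\dots$.
\end{conjecture}

\begin{conjecture}\label{weak}
As $x\to\infty$, the jumping champions for $x$ tend to infinity and are eventually multiples of any given prime.
\end{conjecture}

Under suitable forms of the Hardy--Littlewood conjecture, Goldston and Ledoan proved Conjecture \ref{weak} in \cite{GL1}, and Conjecture \ref{strong} for large champions in \cite{GL2}.

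Feng and Wu \cite{FW} extended the question to $k+1$ consecutive primes. Let $p_n$ be the $n$th prime. For a set $\cD_k$ of positive integers $d_1<\dots<d_k$, put
\[
 N_k(x,\cD_k)=\#\{n:\ p_{n+k}\le x,\ \ p_{n+i}-p_n=d_i\ \ (1\le i\le k)\}
\]
and
\[
 N_k^*(x)=\max_{\cD_k}N_k(x,\cD_k).
\]
For $x\ge p_{k+1}$, a set attaining the maximum is a \emph{$k$-tuple jumping champion for $x$}. Our purpose is to give a simpler proof of the main theorem of \cite{FW}. Its hypothesis is recalled in Section \ref{sec:HL}.

\begin{theorem}[Feng and Wu]\label{main}
Fix $k\ge1$ and assume Conjecture \ref{HL1}. For each prime $p$ there is an $x_0$ such that, when $x\ge x_0$, all elements of all $k$-tuple jumping champions for $x$ are multiples of $p$. In particular, the greatest common divisor of the elements of a champion tends to infinity with $x$.
\end{theorem}

The same method proves their second theorem.

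\begin{theorem}[Feng and Wu]\label{sqfree}
Fix $k\ge1$ and assume Conjecture \ref{HL2}. If $x$ is large enough, the elements of each $k$-tuple jumping champion for $x$ have a square-free greatest common divisor.
\end{theorem}

A champion for $x$ has $d_k\le x$, so these statements apply to all sufficiently large champions.

As in \cite{ES,GL1,FW}, we test the champion against a short pattern, whose primes are usually consecutive by a sieve bound. Most of the work in \cite{FW} then goes into comparing singular series. The champion is dilated by a prime, large prime factors are exchanged for small ones, and the result is compared with progressions built on two different primorials. This uses the maximal order of the number of prime factors of an integer, the prime number theorem and Mertens's formula. The proof for $k=1$ in \cite{GL1}, and the later comparison in \cite[Lemma 4.2]{WW}, also rest on an extremal property of primorials and on Mertens's formula.

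We avoid this comparison. We cut the Euler product at a point $y$ so small that the product of the primes up to $y$ can itself be the common difference of the test pattern. That pattern then maximizes every remaining factor at once, and no extremal problem is left. Apart from the sieve bound, the only estimate for primes that we quote for Theorem \ref{main} is $\prod_{p\le y}p\le4^y$. The truncated product is also periodic. For Theorem \ref{sqfree}, a count of reduced residues therefore replaces the singular series average with a power saving that is proved in \cite{FW}.

The truncation is not new: Ford \cite{Ford} and Pintz \cite{Pintz} used it to average the singular series. Our contribution is to apply it to the champion and the test pattern with a common cut-off. Products over the small primes missing from a champion also occur in the work on differences of not necessarily consecutive primes in \cite{FGSS,WW}.

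Throughout, $k$ is fixed, $x\to\infty$, and $p,q$ denote primes. Implied constants may depend on $k$, and all estimates, including those written with $o(\cdot)$, are uniform in the sets concerned. We write $d=\gcd(d_1,\dots,d_k)$ and $a*\cH=\{ab:b\in\cH\}$.

\section{The Hardy--Littlewood prime $n$-tuple conjecture}\label{sec:HL}

Let $\cH$ be a set of $n$ non-negative integers, meeting $\nu_\cH(p)$ residue classes modulo $p$. Let $\pi_n(x,\cH)$ count the positive integers $m\le x$ for which $m+b$ is prime for every $b\in\cH$. The singular series of $\cH$ is
\[
 \Sg(\cH)=\prod_p\Big(1-\frac1p\Big)^{-n}\Big(1-\frac{\nu_\cH(p)}p\Big),
\]
and $\cH$ is \emph{admissible} if $\Sg(\cH)\ne0$. An admissible set containing $0$ consists of even numbers. If $\cH$ is not admissible, then $\nu_\cH(p)=p$ for some $p$. One of the primes $m+b$ must then equal $p$, so $\pi_n(x,\cH)\le n$.

The two hypotheses of \cite{FW} concern the relative error $E_n$ in
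\begin{equation}\label{eq:HL}
 \pi_n(x,\cH)=\Sg(\cH)\frac{x}{\log^nx}(1+E_n).
\end{equation}
Both are to hold uniformly over the admissible $n$-element sets with $0\in\cH\subset[0,\log^{k+1}x]$.

\begin{conjecture}\label{HL1}
In \eqref{eq:HL} we have $E_{k+1}=o(1)$.
\end{conjecture}

\begin{conjecture}\label{HL2}
In \eqref{eq:HL} we have $E_{k+1}=o\big((\log\log x)^{-2}\big)$ and $E_{k+2}=o(1)$.
\end{conjecture}

We quote two classical unconditional results. The first is the upper bound sieve \cite[Theorem 5.7]{HR}: for fixed $n$, uniformly for $\cH\subset[0,x]$,
\begin{equation}\label{eq:sieve}
 \pi_n(x,\cH)\ll_n\Sg(\cH)\frac{x}{\log^nx}+1.
\end{equation}
The term $1$ covers the sets that are not admissible. The second is Chebyshev's estimate \cite[Theorems 414 and 415]{HW}: for an absolute constant $c>0$,
\begin{equation}\label{eq:cheb}
 e^{cz}\le\prod_{p\le z}p\le4^z\qquad(z\ge2).
\end{equation}

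\section{Lemmas}

Put
\[
 L=\log x,\quad X=\frac{x}{L^{k+1}},\quad y=\frac14\log L,\quad
 P=\prod_{p\le y}p,\quad R=\prod_{p\le y}\frac p{p-1}.
\]
By \eqref{eq:cheb} we have $P\le L^{1/2}$. Also $\sum_{m\le y}\frac1m\le R\le\prod_{2\le m\le y}\frac m{m-1}\le y$. Hence
\begin{equation}\label{eq:sizes}
 R\to\infty,\qquad PR/L=o(y^{-2}).
\end{equation}
For a finite set of integers $\cH$ containing $0$, define
\begin{equation}\label{eq:rho}
 \rho(\cH)=\prod_{p\le y}\frac{p-\nu_\cH(p)}{p-1}.
\end{equation}
The factor at $p$ equals $1$ if $p$ divides every element of $\cH$. Otherwise $\nu_\cH(p)\ge2$, and the factor lies in $[0,1-1/p]$.

Theorem \ref{main} requires only the following lemma, which is the truncation used in \cite{Ford,Pintz}.

\begin{lemma}\label{trunc}
If $\cH$ has $n\le k+3$ elements and $0\in\cH\subset[0,L^{k+1}]$, then
\[
 \Sg(\cH)=(1+o(1))R^{n-1}\rho(\cH).
\]
\end{lemma}

\begin{proof}
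The factors of $\Sg(\cH)$ with $p\le y$ have product exactly $R^{n-1}\rho(\cH)$. For $p>y$, the logarithm of the factor is $(n-\nu_\cH(p))/p+O(p^{-2})$. Here $\nu_\cH(p)=n$ unless $p$ divides the product $\Delta$ of the positive differences of elements of $\cH$. At most $\log\Delta/\log y$ primes $p>y$ divide $\Delta$, and $\log\Delta\ll\log L\ll y$. So the sum of these logarithms is
\[
 \ll\frac1y\cdot\frac{\log\Delta}{\log y}+\sum_{m>y}\frac1{m^2}\ll\frac1{\log y}=o(1).\qedhere
\]
\end{proof}

For Theorem \ref{sqfree} we also need the effect of the length of a pattern on its frequency. The next lemma is a version of the inclusion-exclusion lemmas of \cite{GL2,FW}. We prove it in the last section.

\begin{lemma}\label{length}
Assume Conjecture \ref{HL2}. Let $\cH=\{0\}\cup\cD_k$ be admissible, with $d_k\le L^{k+1}$. Uniformly for $1\le h\le\min(d_k,L)$, and with $t=h/L$, we have
\[
 N_k(x,\cD_k)\le\Sg(\cH)X\big\{1-t+O(t^2)+o(t+y^{-2})\big\}.
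\]
When $h=d_k$, this holds with equality.
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\cA=\{0,P,2P,\dots,kP\}$, so that $\rho(\cA)=1$. An integer $m$ counted by $\pi_{k+1}(x,\cA)$ gives $k+1$ consecutive primes up to $x$, unless $m>x-kP$ or $m+j$ is prime for some $j\notin\cA$ with $0<j<kP$. By Conjecture \ref{HL1}, the sieve bound \eqref{eq:sieve}, Lemma \ref{trunc} and \eqref{eq:sizes},
\begin{equation}\label{eq:lower}
\begin{split}
 N_k^*(x)&\ge\pi_{k+1}(x,\cA)-kP-\sum_{\substack{0<j<kP\\ j\notin\cA}}\pi_{k+2}(x,\cA\cup\{j\})\\
 &=(1+o(1))R^kX+O(PR^{k+1}X/L)=(1+o(1))R^kX.
\end{split}
\end{equation}

Now let $\cD_k$ be any champion for $x$, and put $\cH=\{0\}\cup\cD_k$. By \eqref{eq:lower} we have $\pi_{k+1}(x,\cH)>k+1$ for large $x$, so $\cH$ is admissible. Each prime gap lies in at most $k$ of the intervals $[p_n,p_{n+k}]$, whence
\[
 d_kN_k^*(x)\le\sum_{p_{n+k}\le x}(p_{n+k}-p_n)\le kx.
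\]
Thus $d_k\ll L^{k+1}/R^k$, and $d_k\le L^{k+1}$ for large $x$. We may therefore apply Conjecture \ref{HL1} and Lemma \ref{trunc} to $\cH$, obtaining
\begin{equation}\label{eq:squeeze}
 (1+o(1))R^kX\le N_k(x,\cD_k)\le\pi_{k+1}(x,\cH)=(1+o(1))\rho(\cH)R^kX.
\end{equation}
Hence $\rho(\cH)\ge1-o(1)$.

Fix a prime $p$. If $y\ge p$ and $p\nmid d$, then \eqref{eq:rho} gives $\rho(\cH)\le1-1/p$, which is impossible for large $x$. So $p\mid d$ for every champion once $x$ is large. As $p$ is arbitrary, $d\to\infty$. \qed

\section{Proof of Theorem \ref{sqfree}}

Suppose that, along some sequence $x\to\infty$, there are champions $\cD_k$ and primes $p=p(x)$ with $p^2\mid d$. Put $\cH=\{0\}\cup\cD_k$ and $t=d_k/L$. Conjecture \ref{HL2} implies Conjecture \ref{HL1}, so Section \ref{sec:main} shows that $\cH$ is admissible and $d_k\le L^{k+1}$. Since $\rho(\cH)\le1$, it follows from \eqref{eq:squeeze} and Lemma \ref{trunc} that
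\[
 N_k(x,\cD_k)\sim\Sg(\cH)X.
\]
This forces $t\to0$. Otherwise $t\ge\delta$ on a subsequence, for a fixed $\delta>0$ that we may take as small as we please. Lemma \ref{length} with $h=\delta L$ would then give $N_k(x,\cD_k)\le(1-\delta/2)\Sg(\cH)X$.

Following \cite{FW}, we compare $\cD_k$ with two of its dilates. Multiplying a set $\cG$ by a prime $q$ changes only the factor at $q$ in its singular series, so
\begin{equation}\label{eq:dilate}
 \Sg(q*\cG)=\frac{q-1}{q-\nu_\cG(q)}\,\Sg(\cG)\qquad\text{if }\nu_\cG(q)<q.
\end{equation}

First we divide by $p$. The elements of $p^{-1}*\cH$ are still multiples of $p$, so $\Sg(p^{-1}*\cH)=\Sg(\cH)$. By the equality case of Lemma \ref{length},
\[
 0\le\frac{N_k(x,\cD_k)-N_k(x,p^{-1}*\cD_k)}{\Sg(\cH)X}=-\Big(1-\frac1p\Big)t+o(t+y^{-2}).
\]
As $1-1/p\ge1/2$, we conclude that $t=o(y^{-2})$.

Next we multiply by the least prime $q$ not dividing $d$. The product of the primes below $q$ is at most $d\le L$, so $q\ll y$ by \eqref{eq:cheb}. Hence $qt=o(1/y)$. Since $2\le\nu_\cH(q)<q$, formula \eqref{eq:dilate} gives $\Sg(q*\cH)\ge(1+1/q)\Sg(\cH)$. The equality case of Lemma \ref{length} now yields
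\[
 \frac{N_k(x,q*\cD_k)}{N_k(x,\cD_k)}\ge\Big(1+\frac1q\Big)\Big(1+o\Big(\frac1y\Big)\Big)>1
\]
for large $x$, because $1/q\gg1/y$. So $\cD_k$ is not a champion, a contradiction. \qed

\section{Proof of Lemma \ref{length}}

Inclusion-exclusion leads to averages of the singular series, a subject that goes back to Gallagher \cite{Gallagher}. Averages in which part of the tuple is held fixed are treated in \cite{ORW,Pintz,GL2,FW}. We need no rate of convergence, so it suffices to average the periodic function $\rho$, in the manner of \cite{Ford,Pintz}. The device of looking for extra primes only up to distance $h$ comes from \cite{GL2}.

\begin{proof}
Let $J$ be the set of integers $j\notin\cH$ with $1\le j\le h$. For each $m$ counted by $\pi_{k+1}(x,\cH)$, let $r(m)$ be the number of $j\in J$ with $m+j$ prime. Let $M$ be the number of these $m$ with $r(m)=0$. Then $N_k(x,\cD_k)\le M$. If $h=d_k$, the two counts differ only through the $m>x-d_k$, so $N_k(x,\cD_k)=M+O(L)$. The indicator of $r=0$ lies between $1-r$ and $1-r+r(r-1)$. Therefore
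\begin{equation}\label{eq:IE}
 M=\pi_{k+1}(x,\cH)-T_1+O(T_2),
\end{equation}
where
\[
 T_1=\sum_{j\in J}\pi_{k+2}(x,\cH\cup\{j\}),\qquad
 T_2=\sum_{\substack{i,j\in J\\ i\ne j}}\pi_{k+3}(x,\cH\cup\{i,j\}).
\]

By the Chinese remainder theorem, $\varphi(P)\rho(\cG)$ is the number of classes $a$ modulo $P$ such that $a+b$ is prime to $P$ for all $b\in\cG$. For any $a$, the number of $j\in J$ with $a+j$ prime to $P$ is $h\varphi(P)/P+O(P)=h/R+O(P)$. Summing this count and its square over the classes $a$ belonging to $\cH$, we get
\begin{align*}
 \sum_{j\in J}\rho(\cH\cup\{j\})&=\rho(\cH)\big(h/R+O(P)\big),\\
 \sum_{i,j\in J}\rho(\cH\cup\{i,j\})&\ll\rho(\cH)(h/R+P)^2.
\end{align*}
By \eqref{eq:sizes}, $(R/L)(h/R+O(P))=t+o(y^{-2})$. Apply Conjecture \ref{HL2} to the admissible sets in $T_1$; each of the other sets contributes $O(1)$. Apply \eqref{eq:sieve} to $T_2$. With Lemma \ref{trunc} this gives
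\begin{align*}
 T_1&=\Sg(\cH)X\big\{t+o(t+y^{-2})\big\}+O(L),\\
 T_2&\ll\Sg(\cH)X(t^2+y^{-4})+L^2.
\end{align*}
Conjecture \ref{HL2} also gives $\pi_{k+1}(x,\cH)=\Sg(\cH)X\{1+o(y^{-2})\}$. Finally, $\cH$ is admissible, so $\Sg(\cH)\gg\rho(\cH)\ge1/\varphi(P)\ge L^{-1/2}$. The errors $O(L)$ and $O(L^2)$ are therefore $o(\Sg(\cH)Xy^{-2})$. Substituting in \eqref{eq:IE} proves both assertions.
\end{proof}

\end{document}
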